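\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cH}{\mathcal H}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Extreme properties of lenses among spaces of curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the sharp reverse isoperimetric inequality for Riemannian manifolds and Alexandrov spaces of any dimension with curvature $\geqslant c$ and $\lambda$-convex boundary. For a given boundary area, the least volume is attained only by a lens of constant curvature $c$. For manifolds of nonnegative Ricci curvature we obtain the same bound up to a factor depending on the dimension.
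\end{abstract}

\section*{Introduction}

In the simply connected space $M^n(c)$ of constant curvature $c$, the isoperimetric inequality estimates the volume of a convex body from above by the area of its boundary. An estimate from below becomes possible if the body is \emph{$\lambda$-convex}, that is, if the normal curvatures of its boundary are at least $\lambda>0$ in the sense of supporting hypersurfaces. Borisenko conjectured that the extremal body is a \emph{lens}, bounded by two totally umbilical caps of curvature $\lambda$.

For curves this was proved by Borisenko and Drach in the plane~\cite{BD1} and on the sphere~\cite{BD2}, and by Drach in the Lobachevsky plane~\cite{Dr1}. The case $n=3$ was settled in~\cite{DT1,DST}. Recently Drach and Tatarko proved the conjecture in full.

\begin{theorem}[\cite{DT2}]\label{thDT}
Let $n\geqslant2$, $c\in\mathbb R$ and $\lambda>0$. Among the $\lambda$-convex bodies in $M^n(c)$ with a given surface area, the lens is the only one of least volume.
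\end{theorem}

In variable curvature, the corresponding inequality was proved by Borisenko~\cite{Bor} for discs in two-dimensional Alexandrov spaces of curvature $\geqslant c$. For higher-dimensional Alexandrov spaces it is known that the area of a convex boundary is at most that of the boundary of the model ball~\cite{Pet,GP,GL}, but these bounds do not involve the volume.

Here we extend the theorem of~\cite{BD2}, and with it Theorem~\ref{thDT}, to spaces of curvature $\geqslant c$ in every dimension, and we determine the equality case. To our knowledge the result is new already for smooth three-dimensional manifolds. In the last section we assume a bound on the Ricci curvature only.

Two ingredients of our proof appear in~\cite{DT2}: a comparison of Voronoi cells on the sphere of directions, which is older (see, e.g.,~\cite{Bez}), and the radial cutoff of a lens with varying inradius. Proposition~\ref{propJ} is a Lagrange multiplier form of the latter. The argument of~\cite{DT2} also uses $\lambda$-convex polytopes, the radial function of the body and the inradius inequality of~\cite{DT1}. None of these is available in variable curvature, where shortest paths from the centre need not reach the boundary and both area and volume are distorted. They are replaced by Proposition~\ref{propcomp}, which estimates a linear combination of area and volume along each shortest path separately.

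\section{Preliminaries and the main result}

Fix $n\geqslant 2$, $c\in\mathbb R$ and $\lambda>0$, and put $m=n-1$. Let $\sn$ solve $y''+cy=0$, $y(0)=0$, $y'(0)=1$, and let $\cs=\sn'$ and $\md t=\int_0^t\sn$. Then
\[
\cs=1-c\md,\qquad \cs^2+c\sn^2=1,\qquad \sn^2=(1+\cs)\md .
\]
The function
\[
P(t)=\sn t-\lambda\md t
\]
satisfies $P''+cP=-\lambda$. Let $r_\lambda\in(0,\infty]$ be the first positive zero of $P'$. It is finite exactly when $\lambda^2+c>0$, and is then the radius of a sphere of normal curvature $\lambda$ in $M^n(c)$.

Let $X$ be a compact $n$-dimensional Alexandrov space of curvature $\geqslant c$ with $\partial X\ne\varnothing$. Its \emph{volume} and \emph{boundary area} are the Hausdorff measures $V(X)=\cH^n(X)$ and $S(X)=\cH^{m}(\partial X)$. We write $d=\dist(\cdot,\partial X)$ and call $r(X)=\max d$ the \emph{inradius}.

\begin{definition}\label{defconv}
The space $X$ is \emph{$\lambda$-convex} if $d\leqslant r_\lambda$ and the function $u=P\circ d$ satisfies
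\begin{equation}\label{conc}
u''+cu\leqslant-\lambda
\end{equation}
in the sense of distributions along every unit speed shortest path.
\end{definition}

The definition covers the usual ways of bounding the curvature of the boundary from below.

\begin{enumerate}
\item[(a)] \emph{Compact connected Riemannian manifolds with sectional curvature $\geqslant c$ whose boundary has principal curvatures $\geqslant\lambda$.} This is the standard Hessian comparison for the distance from a hypersurface. The focal point estimate gives $d\leqslant r_\lambda$. Second variation along a shortest path from the boundary, with parallel fields multiplied by $P'(t)$, gives $\Hess u\leqslant P''(d)\,g=-(\lambda+cu)g$ in the support sense. (If $d$ reaches $r_\lambda$, use $\lambda'<\lambda$ and let $\lambda'\to\lambda$.)

\item[(b)] \emph{$\lambda$-convex bodies in $M^n(c)$.} A \emph{$\lambda$-ball} is a closed convex region $B$ bounded by a complete totally umbilical hypersurface of curvature $\lambda$. For $P(\dist(\cdot,\partial B))$ there is equality in~\eqref{conc}. By Blaschke's rolling theorem (see~\cite{DT2}) a $\lambda$-convex body is an intersection of $\lambda$-balls, so $u$ is an infimum of such functions.

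\item[(c)] \emph{Alexandrov spaces whose boundary has extrinsic curvature $\geqslant\lambda$ in the base-angle sense, where $\lambda^2+c>0$.} The condition means that at each point of $\partial X$ nearest to some interior point, chords of length $t$ make an angle at least $\lambda t/2-o(t)$ with the boundary. Alexander and Bishop~\cite{AB} (see also~\cite{GL}) proved that then $d\leqslant r_\lambda$ and $f=\md(r_\lambda-d)$ satisfies $f''+cf\geqslant1$. This is~\eqref{conc}, because $f=\md r_\lambda-u\sn r_\lambda$.
\end{enumerate}

\begin{definition}
A \emph{lens} is a compact intersection of two $\lambda$-balls in $M^n(c)$ with nonempty interior. Its \emph{angle} $\varphi\in(0,\pi]$ is the interior dihedral angle at its edge. The ball of radius $r_\lambda<\infty$ counts as a lens with $\varphi=\pi$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact $\lambda$-convex $n$-dimensional Alexandrov space of curvature $\geqslant c$. Then for every lens $\Lambda\subset M^n(c)$ with angle $\varphi$
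\begin{equation}\label{maineq}
V(X)-V(\Lambda)\geqslant\frac{\sin^2(\varphi/2)}{(n-1)\lambda}\,\bigl(S(X)-S(\Lambda)\bigr).
\end{equation}
Equality holds if and only if $X$ is isometric to $\Lambda$.
\end{theorem}

It yields the isoperimetric property of lenses.

\begin{theorem}\label{mainalt}
For $X$ as in Theorem~\ref{main} there is a lens $\Lambda\subset M^n(c)$ with $S(\Lambda)=S(X)$, and for this lens
\[
V(X)\geqslant V(\Lambda).
\]
Equality holds if and only if $X$ is isometric to $\Lambda$.
\end{theorem}

\begin{remark}
For $n=2$ and $c>0$ this contains the main theorem of~\cite{BD2}. For a three-dimensional manifold of nonnegative sectional curvature with $\lambda$-convex boundary it reads
\[
V\geqslant \frac{\lambda S^2}{8\pi}-\frac{\lambda^3S^3}{96\pi^2}.
\]
\end{remark}

The proof also gives a reverse inradius inequality. It was known in $M^n(c)$~\cite{DT1} and in two-dimensional Alexandrov spaces~\cite{Dr2}.

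\begin{theorem}\label{inrad}
Let $X$ be as in Theorem~\ref{main}, and let $\Lambda\subset M^n(c)$ be a lens with $r(\Lambda)=r(X)$. Then $S(X)\leqslant S(\Lambda)$, with equality if and only if $X$ is isometric to $\Lambda$.
\end{theorem}

\section{Proof of the main result}

We begin with the tools from Alexandrov geometry. Toponogov's theorem, the non-branching of shortest paths, the first variation formula and Bishop's inequality are used as in~\cite{BBI,BGP}. Let $\sigma$ be the volume of the unit sphere $\mathbb S^m$. A space of directions $\Sigma$ of $X$ has $\cH^m(\Sigma)\leqslant\sigma$, with equality only if it is isometric to $\mathbb S^m$.

Let $Y$ be a compact $k$-dimensional Alexandrov space of curvature $\geqslant c$, and let $o\in Y$. For $\xi\in\Sigma_o$ let $e(\xi)$ be the greatest length of a shortest path leaving $o$ in the direction $\xi$, or $0$ if there is no such path. The set $D=\{(t,\xi):t\leqslant e(\xi)\}$ is compact in the cone of curvature $c$ over $\Sigma_o$. The map $\exp\colon D\to Y$ is onto, and it is $1$-Lipschitz by Toponogov's theorem.

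\begin{lemma}\label{lempolar}
There is a measurable function $j\colon D\to[0,1]$, nonincreasing in $t$, such that for every bounded Borel function $g$
\[
\int_Y g\,d\cH^k=\int_{\Sigma_o}\int_0^{e(\xi)}g(\exp(t,\xi))\,j(t,\xi)\sn^{k-1}t\,dt\,d\xi .
\]
\end{lemma}

\begin{proof}
For $k=1$ take $j=1$. In general, almost every point is joined to $o$ by a unique shortest path~\cite{OS}, so $\exp^{-1}$ carries $\cH^k$ to a measure on $D$. Since $\exp$ is $1$-Lipschitz, this measure has a density $j\leqslant1$ with respect to the Hausdorff measure $\sn^{k-1}t\,dt\,d\xi$ of the cone.

For $s\in(0,1)$ and a Borel set $A$, let $A_s$ consist of the points at distance $s|ox|$ from $o$ on the shortest paths $ox$, $x\in A$. The infinitesimal Bishop--Gromov inequality~\cite{KS} states that
\[
\cH^k(A_s)\geqslant\int_A s\left(\frac{\sn(s|ox|)}{\sn|ox|}\right)^{k-1}d\cH^k(x).
\]
Hence, for each $s$, we have $j(st,\xi)\geqslant j(t,\xi)$ almost everywhere. By Fubini's theorem $j$ has a representative that is nonincreasing in $t$.
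\end{proof}

\begin{lemma}\label{lemcollar}
$S(X)\leqslant\liminf_{\varepsilon\to0}\varepsilon^{-1}\cH^n(\{d<\varepsilon\})$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. By~\cite[10.6, 12.9.1]{BGP}, every point of $\partial X$ outside a set of Hausdorff dimension at most $n-2$ has a neighbourhood with a $(1+\delta)$-bi-Lipschitz chart onto a relatively open subset of $\mathbb R^m\times[0,\infty)$, taking boundary to boundary.

Given $S'<S(X)$, choose finitely many disjoint compact sets $K_i\subset\partial X$, each in the domain of such a chart $\phi_i$, with $\sum\cH^m(K_i)>S'$. For small $\varepsilon$ the preimages of the cylinders $\phi_i(K_i)\times[0,\varepsilon/(1+\delta))$ are disjoint and lie in $\{d<\varepsilon\}$. Their total volume is at least $(1+\delta)^{-2n}\varepsilon S'$. It remains to let $S'\to S(X)$ and $\delta\to0$.
\end{proof}

Let $d\omega=C_n\sin^{m-1}\theta\,d\theta$ be the measure on $[0,\pi/2]$ normalized to have total mass $\sigma$. It is the distribution of the distance to a pair of antipodal points of $\mathbb S^m$.

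\begin{lemma}\label{lemvor}
Let $\Sigma$ be the space of directions at an interior point of $X$. Let $\Xi\subset\Sigma$ be a compact set such that $\theta(\xi)=\dist(\xi,\Xi)\leqslant\pi/2$ for all $\xi$. Then for every nondecreasing function $\Phi\geqslant0$
\[
\int_\Sigma\Phi(\theta(\xi))\,d\xi\leqslant\frac{\cH^m(\Sigma)}{\sigma}\int_0^{\pi/2}\Phi\,d\omega .
\]
If $\Sigma=\mathbb S^m$ and equality holds for a continuous strictly increasing $\Phi$, then $\Xi$ is a pair of antipodal points.
\end{lemma}

\begin{proof}
Take a finite $\delta$-net $\xi_1,\dots,\xi_N$ in $\Xi$, and assign each point of $\Sigma$ to the nearest $\xi_i$ of least index. The cell of $\xi_i$ is star-shaped about $\xi_i$ and lies within distance $\pi/2+\delta$ of it. Put $\beta(s)=\int_0^s\sin^{m-1}t\,dt$ and let $0<s<\pi/2$. Apply Lemma~\ref{lempolar} to $\Sigma$, with curvature bound $1$ and centre $\xi_i$. Since the density is nonincreasing, at least the fraction $\beta(s)/\beta(\pi/2+\delta)$ of the cell lies within distance $s$ of $\xi_i$. Summing over $i$ and letting $\delta\to0$, we get
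\[
\frac{\cH^m(\{\theta\leqslant s\})}{\cH^m(\Sigma)}\geqslant\frac{\omega([0,s])}{\sigma}.
\]
This implies the inequality.

In the equality case the two distribution functions coincide. Thus the $s$-neighbourhood of $\Xi$ has the volume of two caps of radius $s$. Taking $s$ small, we see that $\Xi$ has at most two points. Since $\theta\leqslant\pi/2$, it has exactly two, and they are antipodal.
\end{proof}

Next we describe lenses in polar coordinates. For finite $r\in(0,r_\lambda]$ put
\[
p=P(r)>0,\qquad q=P'(r)\geqslant0,\qquad \mu=-P''(r)=\lambda+cp .
\]
The number $p$ increases strictly with $r$, and we use either as a parameter. Define
\[
h_p(t)=p+\lambda\md t,\qquad z_p(t)=p\cs t-\lambda\md t=p-\mu\md t .
\]
Omitting the index and the argument, we have the identities
\begin{equation}\label{ident}
z=h\cs-\lambda\sn^2,\quad h=z\cs+\mu\sn^2,\quad
\Bigl(\frac z{\sn}\Bigr)'=-\frac h{\sn^2},\quad
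\Bigl(\frac{\cs}h\Bigr)'=-\frac{\mu\sn}{h^2}.
\end{equation}
Let $R_p$ be the first positive zero of $z_p$. Thus $\md R_p=p/\mu$ if $\mu>0$, and $R_p=\infty$ if $\mu\leqslant0$. The second case occurs only when $\lambda^2+c<0$. If $c>0$, then $R_p<\pi/(2\sqrt c)$.

For $\theta\in[0,\pi/2]$ let $\ell=\ell_p(\theta)\in(0,R_p]$ be the solution of
\begin{equation}\label{ell}
\frac{z_p(\ell)}{\sn\ell}=q\cos\theta ,
\end{equation}
and put $\ell_p(\theta)=\infty$ if there is no finite solution. By~\eqref{ident} the solution is unique and $\ell_p$ is nondecreasing, with $\ell_p(0)=r$ and $\ell_p(\pi/2)=R_p$. If $q>0$, then $\ell_p$ increases strictly as long as it is finite.

Consider a point of a $\lambda$-ball $B$ at distance $r$ from $\partial B$, and a ray from it making the angle $\theta$ with a shortest path to $\partial B$. On this ray $P(\dist(\cdot,\partial B))=z_p(t)-q\sn t\cos\theta$, since both sides solve $y''+cy=-\lambda$ with the same initial data. The gradient of this function has length one on $\partial B$. Hence the ray meets $\partial B$ at $t=\ell_p(\theta)$, and the cosine of its angle with the normal there is $h/\sn$.

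Consequently, a lens $\Lambda_p$ of inradius $r$ exists exactly when $\mu>0$. It is the set $\{t\leqslant\ell_p(\theta)\}$, where $\theta$ is the angle with its axis, and
\begin{equation}\label{lensSV}
S(\Lambda_p)=\int_0^{\pi/2}\frac{\sn^n\ell_p}{h_p(\ell_p)}\,d\omega,\qquad
V(\Lambda_p)=\int_0^{\pi/2}v(\ell_p)\,d\omega,
\end{equation}
where $v(t)=\int_0^t\sn^m$. On the edge $z=0$, so $\sin^2(\varphi/2)=h^2/\sn^2=\lambda h/\cs=p(2\lambda+cp)$. Therefore
\begin{equation}\label{ap}
a(p):=\frac{m\lambda}{\sin^2(\varphi/2)}=\frac{m\cs R_p}{h_p(R_p)}=\frac{m\lambda}{p(2\lambda+cp)} .
\end{equation}
This function decreases strictly on the interval where $\mu>0$.

For a constant $a\geqslant0$ and for every $p$, whatever the sign of $\mu$, we set
\[
F_p(t)=\frac{\sn^nt}{h_p(t)}-a\,v(t),\qquad
\Phi_p(\theta)=\sup_{0\leqslant t\leqslant\ell_p(\theta)}F_p(t),\qquad
J_a(p)=\int_0^{\pi/2}\Phi_p\,d\omega .
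\]
The function $\Phi_p$ is nondecreasing and $\Phi_p\geqslant F_p(0)=0$. By~\eqref{ident},
\begin{equation}\label{E}
F_p'=(E_p-a)\sn^m,\qquad E_p=\frac{m\cs}{h}+\frac z{h^2},\qquad
E_p'=-\frac{(n\mu h+2\lambda z)\sn}{h^3}.
\end{equation}
If $\mu>0$, then $E_p$ decreases strictly on $[0,R_p]$ from $n/p$ to $a(p)$. So for $\mu>0$ and $a\leqslant a(p)$ the function $F_p$ increases strictly on $[0,R_p]$, and~\eqref{lensSV} gives
\begin{equation}\label{Jlens}
J_a(p)=S(\Lambda_p)-aV(\Lambda_p).
\end{equation}

The next proposition is the geometric part of the proof.

\begin{proposition}\label{propcomp}
Let $X$ be as in Theorem~\ref{main}, let $r=r(X)$ and $p=P(r)$. Then for every $a\geqslant0$
\[
S(X)-aV(X)\leqslant J_a(p).
\]
If $\mu>0$, $a\leqslant a(p)$ and equality holds, then $X$ is isometric to $\Lambda_p$.
\end{proposition}

\begin{proof}
Choose $o$ with $d(o)=r$. Let $\Xi\subset\Sigma=\Sigma_o$ be the compact set of directions of the shortest paths from $o$ to $\partial X$, and let $\theta(\xi)=\dist(\xi,\Xi)$. The derivative of $d$ along a shortest path with initial direction $\xi$ is $-\cos\theta(\xi)$. Such directions are dense and $d$ is maximal at $o$, so $\theta\leqslant\pi/2$ on $\Sigma$. We take $e$, $D$ and $j$ as in Lemma~\ref{lempolar} and argue in three steps.

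I. \emph{One shortest path.} Fix $\xi$ with $e=e(\xi)>0$, and write $u(t)=u(\exp(t,\xi))\geqslant0$. The function $u'\sn-u\cs+h_p$ tends to $0$ as $t\to0$. By~\eqref{conc} its distributional derivative $(u''+cu+\lambda)\sn$ is nonpositive. Hence
\begin{equation}\label{ray}
\Bigl(\frac u{\sn}\Bigr)'\leqslant-\frac{h_p}{\sn^2}=\Bigl(\frac{z_p}{\sn}\Bigr)'\quad\text{a.e. on }(0,e).
\end{equation}
In particular, $u>0$ on $[0,e)$. Since $(u-z_p)/\sn\to u'(0)=-q\cos\theta(\xi)$ as $t\to0$, we also obtain
\begin{equation}\label{reach}
0\leqslant u(t)\leqslant z_p(t)-q\sn t\cos\theta(\xi),\qquad e(\xi)\leqslant\ell_p(\theta(\xi)).
\end{equation}

II. \emph{The inequality.} Let $U$ be the set of those $\xi$ for which $\exp(e(\xi),\xi)\in\partial X$. For $0<\eta<P(r/2)$ put
\[
Q_\eta(\xi)=\frac1\eta\int_{\{t\leqslant e(\xi):\,u(t)<\eta\}}j\sn^mt\,dt-a\int_0^{e(\xi)}j\sn^mt\,dt .
\]
Since $P(\varepsilon)/\varepsilon\to1$ as $\varepsilon\to0$, Lemmas~\ref{lempolar} and~\ref{lemcollar} give
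\[
S(X)-aV(X)\leqslant\liminf_{\eta\to0}\int_\Sigma Q_\eta\,d\xi .
\]

If $u\geqslant\eta$ on the whole path, then $Q_\eta(\xi)\leqslant0$. Otherwise let $t_0$ be the infimum of the $t$ with $u(t)<\eta$. Then $u(t_0)=\eta$ and $t_0\geqslant r/2$, and~\eqref{ray} yields
\[
\int_{t_0}^e\frac{h_p}{\sn^2}\,dt\leqslant\frac\eta{\sn t_0}.
\]
The functions $\sn$ and $h_p$ are smooth and positive on the compact interval $[r/2,\max_x|ox|]$. Therefore $e-t_0=O(\eta)$ and
\[
\frac1\eta\int_{t_0}^e\sn^mt\,dt\leqslant\frac{\sn^nt_0}{h_p(t_0)}+O(\eta),
\]
uniformly in $\xi$.

The density $j$ is at most $j(t_0,\xi)$ after $t_0$, and at least $j(t_0,\xi)$ before $t_0$. So the same factor can be taken out of both terms of $Q_\eta$:
\[
Q_\eta(\xi)\leqslant j(t_0,\xi)F_p(t_0)+O(\eta).
\]
In particular, the functions $Q_\eta$ are uniformly bounded above. For $\xi\notin U$ we have $Q_\eta(\xi)\leqslant0$ once $\eta$ is small. For $\xi\in U$ we have $t_0\uparrow e(\xi)$ as $\eta\to0$. Put $j_*(\xi)=\lim_{t\uparrow e(\xi)}j(t,\xi)$. Fatou's lemma, \eqref{reach} and Lemma~\ref{lemvor} now give
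\begin{equation}\label{chain}
\begin{aligned}
S(X)-aV(X)&\leqslant\int_Uj_*(\xi)F_p(e(\xi))\,d\xi\leqslant\int_\Sigma\Phi_p(\theta(\xi))\,d\xi\\
&\leqslant\frac{\cH^m(\Sigma)}\sigma J_a(p)\leqslant J_a(p).
\end{aligned}
\end{equation}

III. \emph{Equality.} Let $\mu>0$ and $a\leqslant a(p)$, and suppose that equality holds throughout~\eqref{chain}. The function $F_p$ is strictly increasing on $[0,R_p]$, so $\Phi_p=F_p\circ\ell_p>0$. It follows that $\Sigma=\mathbb S^m$, and the cone over $\Sigma$ is $M^n(c)$. If $q>0$, then $\Xi$ is an antipodal pair by Lemma~\ref{lemvor}. If $q=0$, then $\ell_p$ is constant. In both cases the set $\{t\leqslant\ell_p(\theta(\xi))\}$ is the lens $\Lambda=\Lambda_p$.

Moreover, $e(\xi)=\ell_p(\theta(\xi))$ and $j_*(\xi)=1$ for almost all $\xi$. The set $D$ is closed and lies in $\Lambda$ by~\eqref{reach}. Hence $D=\Lambda$, and $j=1$ almost everywhere.

By Step~I, the $1$-Lipschitz surjection $\exp\colon\Lambda\to X$ maps $\partial\Lambda$ into $\partial X$ and $\operatorname{int}\Lambda$ into $X\setminus\partial X$. Shortest paths do not branch, so a point of $\operatorname{int}\Lambda$ is the only preimage of its image. Thus $\exp\colon\operatorname{int}\Lambda\to X\setminus\partial X$ is a measure-preserving bijection.

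Let $B\subset\operatorname{int}\Lambda$ be a closed ball with centre $x$ and radius $s$. The compact set $\exp B$ has the volume of $B$ and lies in the closed ball of radius $s$ about $\exp x$. By Bishop's inequality it has full measure in that ball, and so it contains the open ball. Hence $|x\,\exp^{-1}(y)|\leqslant|\exp(x)\,y|$ for all $y$ near $\exp x$, and $\exp^{-1}$ does not increase the lengths of curves in $X\setminus\partial X$.

A shortest path with ends in $X\setminus\partial X$ avoids $\partial X$, because a nonnegative solution of~\eqref{conc} has no interior zero. So $\exp^{-1}$ is $1$-Lipschitz. Therefore $\exp$ preserves distances on $\operatorname{int}\Lambda$ and, by continuity, on $\Lambda$.
\end{proof}

It remains to maximize over the inradius.

\begin{proposition}\label{propJ}
Let $\Lambda_{p_0}$ be a lens and $a=a(p_0)$. Then $J_a(p)<J_a(p_0)$ for all $p\ne p_0$.
\end{proposition}

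\begin{proof}
We first find the maximum point $T=T(p)$ of $F_p$ on $[0,R_p]$. If $p\leqslant p_0$, then $\mu>0$ and $a\leqslant a(p)$, so $T=R_p$. Note that $J_a(p_0)>0$ and $p_0<n/a$.

Let $p>p_0$. We claim that $E_p<a$ near $R_p$, and that $E_p'(t)<0$ at every $t\in(0,R_p)$ with $E_p(t)\geqslant a$. For $\mu>0$ this follows from~\eqref{E} and $a(p)<a$.

For $\mu\leqslant0$ we have $c<0$, and $|c|\,p_0(2\lambda+cp_0)=\lambda^2-(\lambda+cp_0)^2<\lambda^2$. Hence
\[
\lim_{t\to\infty}E_p(t)=\frac{m|c|}\lambda<a .
\]
The expression $n\mu h+2\lambda z$ is an affine function of $\md t$ with slope $(n-2)\lambda\mu\leqslant0$. So if $E_p'(t)\geqslant0$ for some $t>0$, then $E_p$ is nondecreasing from $t$ on, and $E_p(t)<a$. This proves the claim.

Recall that $E_p(0)=n/p$. If $p\geqslant n/a$, the claim gives $E_p\leqslant a$, and so $J_a(p)=0<J_a(p_0)$. If $p_0<p<n/a$, then $F_p$ increases up to a point $T\in(0,R_p)$ and decreases afterwards. In this case $E_p(T)=a$, and $T$ is smooth in $p$ by the implicit function theorem.

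Now let $p<n/a$, $p\neq p_0$ and $r<r_\lambda$, so that $q>0$. Define $\tau\in[0,\pi/2]$ by $\ell_p(\tau)=T$ if $T>r$, and put $\tau=0$ otherwise. Then $\Phi_p(\theta)=F_p(\min\{\ell_p(\theta),T\})$, and
\begin{equation}\label{Jsplit}
J_a(p)=\int_0^\tau F_p(\ell_p(\theta))\,d\omega+F_p(T)\,\omega([\tau,\pi/2]).
\end{equation}

We differentiate with respect to $r$, using $dp/dr=q$ and $dq/dr=-\mu$. In the next formulas $\sn$, $\cs$, $h$, $z$ are evaluated at $\ell=\ell_p(\theta)$. From~\eqref{ell} and the second identity in~\eqref{ident},
\[
\partial_\theta\ell=\frac{q\sn^2\sin\theta}h,\qquad
\partial_r\ell=\frac{q\sn\cs+\mu\sn^2\cos\theta}h=\cos\theta+\frac{\cs}{\sn}\sin\theta\,\partial_\theta\ell .
\]
These relations imply
\[
\partial_\theta(\sn\cdot\sin\theta)^m=m\sn^m\sin^{m-1}\theta\;\partial_r\ell,\qquad
z\,\partial_r\ell-q\sn=-\mu\sn\cdot\sin\theta\;\partial_\theta\ell .
\]
On the other hand, by~\eqref{E},
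\[
\partial_r\bigl[F_p(\ell)\bigr]=\sn^m\left[\Bigl(\frac{m\cs}h-a\Bigr)\partial_r\ell+\frac{z\,\partial_r\ell-q\sn}{h^2}\right].
\]
With the last identity in~\eqref{ident} we arrive at an exact derivative:
\[
\sin^{m-1}\theta\;\partial_r\bigl[F_p(\ell)\bigr]=\partial_\theta\left[(\sn\cdot\sin\theta)^m\Bigl(\frac{\cs}h-\frac am\Bigr)\right].
\]

The function $\min\{\ell_p(\theta),T\}$ is locally Lipschitz in $(r,\theta)$ and differentiable for $\theta\ne\tau$, so we may differentiate $J_a$ under the integral sign. Either $\tau=\pi/2$ or $F_p'(T)=0$. Hence~\eqref{Jsplit} gives
\[
\frac{dJ_a}{dr}=C_n(\sn T\sin\tau)^m\left(\frac{\cs T}{h_p(T)}-\frac am\right)-\frac{q\sn^nT}{h_p(T)^2}\,\omega([\tau,\pi/2]).
\]

For $p<p_0$ we have $\tau=\pi/2$, and the expression in the large brackets equals $(a(p)-a)/m>0$. So $J_a$ increases strictly. For $p_0<p<n/a$ the equation $E_p(T)=a$ shows that the same expression equals $-z_p(T)/(mh_p(T)^2)<0$. In addition $\tau<\pi/2$, so $J_a$ decreases strictly.

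Finally, $J_a$ is continuous wherever $\mu>0$, since there $\ell_p(\theta)$ is finite and continuous. This includes $p=p_0$ and, if $r_\lambda<\infty$, the endpoint $r=r_\lambda$. The proposition follows.
\end{proof}

We can now prove the theorems. Let $\Lambda=\Lambda_{p_0}$, $a=a(p_0)$ and $p=P(r(X))$. The two propositions and~\eqref{Jlens} give
\[
S(X)-aV(X)\leqslant J_a(p)\leqslant J_a(p_0)=S(\Lambda)-aV(\Lambda).
\]
By~\eqref{ap} this is~\eqref{maineq}. In the case of equality, $p=p_0$ by Proposition~\ref{propJ}, and then $X$ is isometric to $\Lambda$ by Proposition~\ref{propcomp}. This proves Theorem~\ref{main}.

Theorem~\ref{inrad} is Proposition~\ref{propcomp} with $a=0$, combined with~\eqref{Jlens}.

Theorem~\ref{mainalt} follows from Theorem~\ref{main} once the required lens is known to exist. The area $S(\Lambda_p)$ is continuous in $p$ and tends to $0$ with $p$. If $\lambda^2+c>0$, there is a lens of inradius $r(X)$, and its area is at least $S(X)$ by Theorem~\ref{inrad}. If $\lambda^2+c\leqslant0$, then $R_p\to\infty$ as $\mu\downarrow0$. Since $\Lambda_p$ contains a totally geodesic $m$-ball of radius $R_p$, the areas of lenses are unbounded, whereas $S(X)<\infty$ by~\eqref{maineq}. In both cases some lens has area $S(X)$.

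\section{Results for Ricci curvature}

It is natural to ask whether, for manifolds, a lower bound on the Ricci curvature suffices in Theorem~\ref{mainalt}. We do not know the answer. For $c=0$ and $\lambda=1$, the mere existence of a lens with the same boundary area is the inequality $S\leqslant\sigma$ conjectured by Wang~\cite{W}. Inequality~\eqref{conc} is no longer available under this hypothesis, but we can prove the volume bound up to a constant.

\begin{theorem}\label{ric}
Let $M$ be a compact connected Riemannian manifold of dimension $n\geqslant3$ with $\mathrm{Ric}\geqslant0$. If the principal curvatures of $\partial M\ne\varnothing$ are at least $\lambda>0$, then
\begin{equation}\label{riceq}
V(M)\geqslant\frac{\lambda\,S(M)}{2n(n-1)}\left(\frac{S(M)}{n\sigma}\right)^{\frac2{n-1}}.
\end{equation}
\end{theorem}

\begin{remark}
A Euclidean lens $\Lambda$ with inradius $r$ and edge of radius $R$ satisfies $V\leqslant rS$, $r\leqslant\lambda R^2$ and $S\geqslant2\kappa_mR^m$, where $\kappa_m$ is the volume of the unit $m$-ball. Hence $V(\Lambda)\leqslant\lambda S\,(S/2\kappa_m)^{2/m}$. So~\eqref{riceq} gives $V(M)\geqslant c_nV(\Lambda)$ whenever $S(M)=S(\Lambda)$, with $c_n>0$ depending only on $n$. In particular, the power of $S$ in~\eqref{riceq} is the optimal one.
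\end{remark}

We rescale so that $\lambda=1$. Let $N=\partial M$, with outer normal $\nu$, second fundamental form $\II\geqslant g$ and mean curvature $H=\operatorname{tr}\II\geqslant m$. Fix $o\in M$ and put $\rho=\dist(o,\cdot)$.

Attaching a thin collar with strictly convex parallel hypersurfaces does not change distances in $M$, so $\rho|_N$ is locally semiconcave away from $o$. By strict convexity, shortest paths from $o$ meet $N$ transversally. At a point where $\rho|_N$ is differentiable the shortest path is therefore unique, and
\[
b:=\langle\nabla\rho,\nu\rangle=\sqrt{1-|\nabla^N\rho|^2}.
\]
The function $b$ is bounded away from zero on compact subsets of $N\setminus\{o\}$. The following lemma takes the place of~\eqref{ray}.

\begin{lemma}\label{lemdiv}
The field $W=\nabla^N\rho/b$ satisfies
\begin{equation}\label{div}
\Div_NW\leqslant\frac m{\rho b}-(m-1)-\frac1{b^2}
\end{equation}
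in the sense of distributions on $N\setminus\{o\}$.
\end{lemma}

\begin{proof}
Where $\rho$ is smooth, $\Hess\rho(\nabla\rho,\nu)=0$, and so
\begin{align*}
\Delta_N\rho&=\Delta\rho-\Hess\rho(\nu,\nu)-Hb,\\
\langle\nabla^Nb,\nabla^N\rho\rangle&=\II(\nabla^N\rho,\nabla^N\rho)-b\Hess\rho(\nu,\nu).
\end{align*}
The terms with $\Hess\rho(\nu,\nu)$ cancel in the divergence of $W$:
\[
\Div_NW=\frac{\Delta\rho}b-H-\II(W,W).
\]
Since $\Delta\rho\leqslant m/\rho$ and $|W|^2=b^{-2}-1$, we obtain~\eqref{div} at such points.

In general $\Div_NW=\mathcal L(\rho|_N)$, where the operator $\mathcal Lf=\Div_N\bigl(\nabla f/\sqrt{1-|\nabla f|^2}\bigr)$ is elliptic. At almost every $x\in N$ the function $\rho|_N$ is twice differentiable. Let $o_\varepsilon$ be the point at distance $\varepsilon$ from $o$ on the shortest path $ox$. Calabi's barrier $\varepsilon+\dist(o_\varepsilon,\cdot)$ is smooth near $x$ and touches $\rho$ from above at $x$. We apply the computation to it, use ellipticity and let $\varepsilon\to0$. This gives~\eqref{div} at $x$.

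Finally, let $f_\delta$ be mollifications of $\rho|_N$ in a chart. Their gradients have length bounded away from $1$ and their Hessians are bounded above, so the functions $\mathcal Lf_\delta$ are uniformly bounded above. They converge almost everywhere to the pointwise value of $\mathcal L(\rho|_N)$, and in the sense of distributions to $\Div_NW$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ric}]
Write $V=V(M)$ and $S=S(M)$. Let $o$ be at distance $r=r(M)$ from $N$, so that $\rho\geqslant r$ on $N$. Laplacian comparison gives $\Div(\rho\nabla\rho)\leqslant n$ and $\Div(\rho^{-m}\nabla\rho)\leqslant\sigma\delta_o$. Integrating these, and adding the Heintze--Karcher bound~\cite{HK}, we have
\begin{equation}\label{three}
\int_N\rho b\leqslant nV,\qquad\int_N\frac b{\rho^m}\leqslant\sigma,\qquad V\leqslant rS .
\end{equation}

Put $R^2=2mnV/S$ and test~\eqref{div} with $\psi(\rho)=R^2+R^{m+2}\rho^{-m}$. Since $\langle W,\nabla^N\rho\rangle=1/b-b$, we obtain
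\[
\int_N\frac\psi{b^2}\leqslant\int_N\left[\Bigl(\psi'+\frac{m\psi}\rho\Bigr)\frac1b-\psi'b\right]
\leqslant mR^2\int_N\frac1{\rho b}+\frac{m\sigma R^{m+2}}r .
\]
As $m\geqslant2$, we have $\psi\geqslant R^4/\rho^2$. Let $I$ be the mean value of $(\rho b)^{-2}$ over $N$. We divide by $R^4S$ and use the Cauchy--Schwarz inequality and $V\leqslant rS$:
\[
I\leqslant\frac m{R^2}\sqrt I+\frac{m\sigma R^{m-2}}V .
\]
By Jensen's inequality and~\eqref{three}, $\sqrt I\geqslant S/(nV)=2m/R^2$. So the first term on the right is at most $I/2$, and
\[
\frac{S^2}{2n^2V^2}\leqslant\frac I2\leqslant\frac{m\sigma R^{m-2}}V .
\]
This means $S\leqslant n\sigma R^m$, which is~\eqref{riceq}.
\end{proof}

\begin{remark}
For $n=4$, Lemma~\ref{lemdiv} also gives the sharp bound $S\leqslant\sigma$ conjectured in~\cite{W}. Take $o\in N$. Only half of the directions at $o$ enter $M$, so $\int_Nb\rho^{-3}\leqslant\sigma/2$.

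Near $N$ we have $\Hess(d-d^2/2)\leqslant-g/2$, and hence $b\geqslant\rho/4$ near $o$. Thus $|W|\leqslant4/\rho$ there, and cutting off the test function $1$ at distance $\varepsilon$ from $o$ produces an error $O(\varepsilon)$ in the integral of~\eqref{div}. The inequality $(t-2)^2(t+1)\geqslant0$ with $t=\rho/b$ shows that the right side of~\eqref{div} is at most $4b\rho^{-3}-2$. Letting $\varepsilon\to0$, we get $2S\leqslant4\int_Nb\rho^{-3}\leqslant2\sigma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} S.~Alexander, R.~Bishop, Extrinsic curvature of semiconvex subspaces in Alexandrov geometry, Ann. Global Anal. Geom. 37 (2010).

\bibitem{Bez} K.~Bezdek, Volumetric bounds for intersections of congruent balls, Aequationes Math. 95 (2021).

\bibitem{Bor} A.~Borisenko, Reverse isoperimetric inequality in two-dimensional Alexandrov spaces, arXiv:1605.09150.

\bibitem{BD1} A.~Borisenko, K.~Drach, Isoperimetric inequality for curves with curvature bounded below, Math. Notes 95 (2014).

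\bibitem{BD2} A.~Borisenko, K.~Drach, Extreme properties of curves with bounded curvature on a sphere, J. Dyn. Control Syst. 21 (2015).

\bibitem{BBI} D.~Burago, Yu.~Burago, S.~Ivanov, A Course in Metric Geometry, Amer. Math. Soc., 2001.

\bibitem{BGP} Yu.~Burago, M.~Gromov, G.~Perelman, A.~D.~Alexandrov spaces with curvature bounded below, Russian Math. Surveys 47 (1992).

\bibitem{Dr1} K.~Drach, About the isoperimetric property of $\lambda$-convex lunes on the Lobachevsky plane, Dopov. Nats. Akad. Nauk Ukr. (2014).

\bibitem{Dr2} K.~Drach, Inradius estimates for convex domains in 2-dimensional Alexandrov spaces, arXiv:1808.08184.

\bibitem{DST} K.~Drach, G.~Solanes, K.~Tatarko, A reverse isoperimetric inequality in three-dimensional space forms, Rev. Mat. Iberoam. (2026), arXiv:2603.08132.

\bibitem{DT1} K.~Drach, K.~Tatarko, Reverse isoperimetric problems under curvature constraints, arXiv:2303.02294.

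\bibitem{DT2} K.~Drach, K.~Tatarko, A complete solution to the reverse isoperimetric problem for $\lambda$-convex bodies, arXiv:2610.40291.

\bibitem{GL} J.~Ge, R.~Li, Radius estimates for Alexandrov space with boundary, arXiv:1812.02571.

\bibitem{GP} K.~Grove, P.~Petersen, Alexandrov spaces with maximal radius, arXiv:1805.10221.

\bibitem{HK} E.~Heintze, H.~Karcher, A general comparison theorem with applications to volume estimates for submanifolds, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{KS} K.~Kuwae, T.~Shioya, Infinitesimal Bishop--Gromov condition for Alexandrov spaces, Adv. Stud. Pure Math. 57 (2010).

\bibitem{OS} Y.~Otsu, T.~Shioya, The Riemannian structure of Alexandrov spaces, J. Differential Geom. 39 (1994).

\bibitem{Pet} A.~Petrunin, Semiconcave functions in Alexandrov's geometry, Surveys in Differential Geometry XI (2007).

\bibitem{W} X.~Wang, On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below, J. Geom. Anal. 31 (2021), arXiv:1908.03069.

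\end{thebibliography}

\end{document}
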